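\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{The Transposition Walk and the Tau Test on Permutations with Arbitrary Interval Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The transposition walk on permutations with interval restrictions was introduced in order to compute the null distribution of Efron and Petrosian's tau statistic for doubly truncated data. Its mixing time can be exponential, and polynomial bounds are known only for special families of intervals. This paper shows that the walk does its job regardless. For every interval restriction matrix, and every starting permutation in which a fixed positive fraction of the pairs are comparable, one run of $O(n^2\log n)$ steps recovers the null distribution to any prescribed accuracy. Under the same hypothesis, the normal approximation proposed by Efron and Petrosian is proved with error $O(n^{-1/2})$, and the null variance is shown to be estimable from the data without simulation. The main tools are a uniqueness theorem for a continuum version of the walk and a negative correlation inequality for permanents of interval matrices. The latter also gives Gaussian concentration for rank statistics under arbitrary interval restrictions.
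\end{abstract}

\section{Introduction}

This paper studies the random transposition walk on permutations with general interval restrictions. Assign to each row $i\in\{1,\dots,n\}$ an interval of integers $S(i)=[a_i,b_i]\subseteq[1,n]$, and let $M$ be the $\{0,1\}$-matrix whose $i$th row is the indicator of $S(i)$. Call $M$ an interval restriction matrix, and let
\begin{equation*}
S_M=\{\sigma\in S_n : \sigma(i)\in S(i)\text{ for all } i\}.
\end{equation*}
Two rows $i\neq j$ are \emph{comparable} in $\sigma$ if $\sigma(j)\in S(i)$ and $\sigma(i)\in S(j)$. A step of the walk chooses two independent uniform rows, exchanges their values if they are comparable, and otherwise does nothing.

The walk comes from a problem in astronomy. Efron and Petrosian \cite{EP} wanted to test whether the luminosity of a quasar is independent of its redshift, when each quasar can be detected only if its luminosity lies in a known interval. Number the quasars by redshift, and let $\sigma(i)$ be the rank of the $i$th luminosity. Under the null hypothesis, $\sigma$ is uniform on $S_M$. The test statistic is Kendall's tau restricted to comparable pairs:
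\begin{equation}\label{eq:K}
K(\sigma)=\sum_{\substack{i<j\\ i,j\text{ comparable in }\sigma}}\sgn(\sigma(j)-\sigma(i)).
\end{equation}
For one-sided intervals, $K$ is a sum of independent variables and its null distribution is well understood \cite{Tsai,EP}. For two-sided intervals, Section 3 of \cite{EP} leaves three matters unsettled. It proposes a normal approximation without proof. It remarks that no convenient formula for the variance seems to exist. Finally, it suggests running the transposition walk, but notes that it is hard to know for how long.

Later work approached the last of these through mixing times. Diaconis, Graham and Holmes \cite{DGH} proved that the walk is irreducible and conjectured that it converges rapidly. For one-sided intervals, Hanlon \cite{Hanlon} had diagonalized the walk, and Blumberg \cite{Blumberg} used his result to prove cutoff for a class of two-step matrices. The conjecture fails in general: Matthews \cite{Matthews} and Blumberg \cite{Thesis} found interval restriction matrices with exponential mixing time. Polynomial bounds hold for intervals of bounded length \cite{Thesis}. They also hold for monotone matrices, whose rows can be ordered so that both $a_i$ and $b_i$ are nondecreasing; here Dyer, Jerrum and M\"uller \cite{DJM} proved the bound $O(n^7\log n)$. Other matrices can be sampled by the considerably more elaborate algorithm of Jerrum, Sinclair and Vigoda \cite{JSV}.

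The results below settle all three matters with no condition on the arrangement of the intervals. The only hypothesis is that a positive fraction of the pairs are comparable in the observed permutation, which can be checked from the data. (For the quasars in \cite{EP}, $4907$ of the $21945$ pairs are comparable.) Theorem \ref{thm:walk} shows that $O(n^2\log n)$ steps give the null distribution of $K$. This holds from every such starting point, whether or not the null hypothesis is true, and even when the mixing time is exponential. Theorem \ref{thm:normal} gives a Berry--Esseen bound and an explicit estimate of the variance. Its proof rests on a concentration inequality, Theorem \ref{thm:conc}, which in turn follows from an inequality between permanents, Theorem \ref{thm:perm}. These last two hold for all interval restriction matrices.

Several neighboring results should be distinguished from these. The construction of Besag and Clifford \cite{BC} turns a Markov chain into a valid $p$-value without any mixing assumption; see also Barber and Ramdas \cite{BR}, who discuss restricted positions. Validity does not say that the answer is close to the permutation $p$-value. Martin and Betensky \cite{MB} treat conditional versions of Kendall's tau as $U$-statistics of an i.i.d.\ sample, whereas here the matrix is arbitrary and the distribution is the exact permutation distribution. That one function can converge long before a chain does is the theme of \cite{RRJW}. This paper proves no new bound on the total variation mixing time; Section \ref{sec:open} lists what remains open.

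\section{Definitions and Setup}

Throughout, $M$ is an $n\times n$ interval restriction matrix with $n\geq2$ and $S_M\neq\emptyset$. No relation between the order of the rows and their intervals is assumed. Let $\pi$ be the uniform distribution on $S_M$ and let $(X_s)_{s\geq0}$ be the walk. (The walk in \cite{Blumberg} redraws a rejected pair. For one-sided intervals that is only a change of time scale.) Write $\sigma^{ij}$ for $\sigma$ with the values of rows $i$ and $j$ exchanged if these rows are comparable, and put $\sigma^{ij}=\sigma$ otherwise. Define
\begin{equation*}
e_{ij}(\sigma)=\sgn\big((i-j)(\sigma(i)-\sigma(j))\big)\,\one\{i,j\text{ are comparable in }\sigma\},
\end{equation*}
so that $K=\sum_{i<j}e_{ij}$. Since $e_{ij}(\sigma^{ij})=-e_{ij}(\sigma)$, the mean of $K$ under $\pi$ is zero. Let
\begin{equation*}
v=\E_\pi K^2,\qquad F(r)=\pi(K\leq r),\qquad \widehat F_t(r)=\frac1t\sum_{s=0}^{t-1}\one\{K(X_s)\leq r\}.
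\end{equation*}
Thus $F$ is the null distribution function, and $\widehat F_t$ is its estimate from a single run.

\begin{theorem}\label{thm:walk}
For all $\theta,\epsilon>0$ there is a constant $C(\theta,\epsilon)$ with the following property. For every $n$, every $n\times n$ interval restriction matrix $M$, and every starting point $X_0\in S_M$ with at least $\theta n^2$ comparable pairs,
\begin{equation*}
\E\sup_r\big|\widehat F_t(r)-F(r)\big|\leq\epsilon\qquad\text{whenever } t\geq C(\theta,\epsilon)\,n^2\log n.
\end{equation*}
\end{theorem}

The next theorem involves the standard normal distribution function $\Phi$ and the statistic
\begin{equation}\label{eq:T}
T(\sigma)=\frac12\sum_{i<j}e_{ij}(\sigma)\big(K(\sigma)-K(\sigma^{ij})\big),
\end{equation}
which can be computed directly from $\sigma$ in $O(n^3)$ operations.

\begin{theorem}\label{thm:normal}
There is an absolute constant $C$ such that the following hold for every interval restriction matrix.
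\begin{enumerate}
\item If $v>0$, then $\sup_r|F(r)-\Phi(r/\sqrt v)|\leq Cn^4v^{-3/2}$.
\item $\E_\pi T=v$, and $\pi(|T-v|\geq\lambda n^{5/2})\leq2e^{-\lambda^2/C}$ for all $\lambda>0$.
\item For each $\theta>0$ there are $c(\theta)>0$ and $n_0(\theta)$ such that if $n\geq n_0(\theta)$ and some element of $S_M$ has at least $\theta n^2$ comparable pairs, then $v\geq c(\theta)n^3$.
\end{enumerate}
\end{theorem}

In the situation of part 3, both the error in the normal approximation and the relative error of $T$ as an estimate of $v$ are $O(n^{-1/2})$.

To state the concentration inequality, define a metric on $S_n$ by
\begin{equation*}
d(\sigma,\tau)=\max_y\#\{i:\sigma(i)\leq y<\tau(i)\}.
\end{equation*}
Permutations at distance $1$ may differ in every row. For any set $A$ of rows and any $y$, the count $\#\{i\in A:\sigma(i)\leq y\}$ is $1$-Lipschitz for $d$. So is the normalized Spearman statistic $n^{-2}\sum_i i\sigma(i)$.

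\begin{theorem}\label{thm:conc}
For every interval restriction matrix and every $f:S_M\to\mathbb R$ which is $1$-Lipschitz for $d$,
\begin{equation*}
\pi\big(|f-\E_\pi f|\geq\lambda\big)\leq2e^{-2\lambda^2/n}\qquad\text{for all }\lambda>0.
\end{equation*}
\end{theorem}

Given a list of $n$ labeled intervals in $[1,n]$, possibly empty, an \emph{assignment} gives the labels distinct values, each in its own interval. Let $Z(\cdot)$ denote the number of assignments, that is, the permanent of the corresponding matrix. Call intervals of the form $[1,y]$ \emph{initial}.

\begin{theorem}\label{thm:perm}
Let $\G$ be a list of $n-2$ intervals in $[1,n]$, and put $Z_\G(s,y)=Z(\G,[1,s],[1,y])$. If $0\leq s\leq s'\leq n$ and $0\leq y\leq y'\leq n$, then
\begin{equation*}
Z_\G(s,y)\,Z_\G(s',y')\leq Z_\G(s,y')\,Z_\G(s',y).
\end{equation*}
\end{theorem}

In probabilistic terms, if two rows $i\neq j$ have initial intervals, then the events $\{\sigma(i)\leq s\}$ and $\{\sigma(j)\leq y\}$ are negatively correlated, whatever the other intervals are. The special case $s=y$, $s'=y'$ is an instance of Alexandrov's inequality for permanents.

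The following fact from \cite{DGH} is used repeatedly, so its proof is included.

\begin{lemma}\label{lem:connected}
Any two elements of $S_M$ are joined by a sequence of exchanges of comparable pairs.
\end{lemma}
\begin{proof}[\bf Proof:]
Let $\sigma(i)=\tau(j)=1$ with $i\neq j$, and assume by symmetry that $b_i\leq b_j$. Both intervals are initial, so $i$ and $j$ are comparable in $\tau$. After exchanging them, both permutations give the value $1$ to row $i$. Delete this row and this value, and use induction.
\end{proof}

Section \ref{sec:heur} explains the approach and gives two examples which limit possible improvements. Sections \ref{sec:stein} and \ref{sec:unique} develop the two ingredients of Theorem \ref{thm:walk}, which is proved in Section \ref{sec:walk}. Section \ref{sec:neg} proves Theorems \ref{thm:perm} and \ref{thm:conc}, and can be read on its own. Section \ref{sec:normal} completes the proof of Theorem \ref{thm:normal}.

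\section{Heuristics and Two Examples}\label{sec:heur}

The entropy of the walk can increase by at most $n\log n$ in total. After about $n^2\log n$ steps, therefore, the probabilities of neighboring permutations typically agree up to a relative error of order $n^{-1/2}$. This is the precision needed by a statistic which has order $n^2$ terms, each reversed by one transposition, and standard deviation of order $n^{3/2}$. Stein's method then suggests that $K$ is approximately normal with variance $T$.

The difficulty is that $T$ is random, and the walk might be trapped in a part of $S_M$ where $T$ has the wrong value. Traps do exist, and permutations in different traps can differ in a positive fraction of their rows. It turns out that in the large $n$ limit they can differ only through values at the ends of their intervals, and that such values contribute nothing to $T$. This is where the interval structure is used.

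The first example, essentially that of \cite{Matthews,Thesis}, exhibits a trap. It also shows that the hypothesis of Theorem \ref{thm:walk} cannot simply be deleted.

\begin{example}\label{ex:trap}
Relabel the values as $-l,\dots,m$. Take one row with interval $[-j,0]$ for each $1\leq j\leq l$, one with interval $[0,j]$ for each $1\leq j\leq m$, and one unrestricted row. If the unrestricted row has a nonnegative value, then the row $[-j,0]$ must have the value $-j$. Assigning the values $m,m-1,\dots,1$ in turn, there are two candidates for each, so this half of $S_M$ has $2^m$ elements. Likewise, the other half has $2^l$ elements. The halves share one permutation, and the walk can pass between them only through it. For $l=m$ the mixing time is therefore exponential. This remains so after adding an unrestricted diagonal block of size $m$, and then every permutation satisfies the hypothesis of Theorem \ref{thm:walk} for a fixed $\theta$.

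Now omit the extra block. In the first half, apart from the shared permutation, the comparable pairs are exactly the $m$ pairs of candidates. So the law of $K$ on that half is within $2^{-m}$ of the law of a sum of $m$ independent signs, and similarly on the other half. Take $m=4l$ and start uniformly in the smaller half. For an exponentially long time, $K/\sqrt l$ is then approximately normal with variance $1$, although under $\pi$ it is approximately normal with variance $4$.
\end{example}

The second example shows that the time in Theorem \ref{thm:walk} cannot be reduced to $o(n^{3/2})$.

\begin{example}\label{ex:lower}
Let $n=2w^2$, and let $M$ be block diagonal with one block of size $w^2$ and $w$ blocks of size $w$. Under $\pi$, the variable $K/w^3$ is asymptotically normal with mean $0$ and variance $1/9$, and the small blocks are negligible. Start with the large block uniform and the small blocks in increasing order, so that the latter contribute $w\binom w2$ to $K$. A step alters this contribution with probability at most $1/(4w)$, and by at most $4w$. During $o(w^3)$ steps, the distribution of $K/w^3$ therefore remains shifted by $1/2$.
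\end{example}

\section{Nearly Stationary Distributions and Stein's Method}\label{sec:stein}

For a probability distribution $\nu$ on $S_M$, write $\nu^{ij}(\sigma)=\nu(\sigma^{ij})$, and define its \emph{asymmetry} to be
\begin{equation*}
\A(\nu)=\frac12\sum_{i<j}\|\nu-\nu^{ij}\|_1 .
\end{equation*}
In particular $\A(\pi)=0$. The first lemma is a standard entropy argument. It goes back to the theory of hydrodynamic limits \cite{GPV}, and it was developed as a tool for slowly mixing chains in \cite{LMRRW}.

\begin{lemma}\label{lem:entropy}
Let $\nu_s$ be the law of $X_s$, and let $\bar\nu=t^{-1}\sum_{s<t}\nu_s$. For any starting point,
\begin{equation*}
\A(\bar\nu)\leq n^2\sqrt{\frac{n\log n}{t}}.
\end{equation*}
\end{lemma}
\begin{proof}[\bf Proof:]
The measure $\nu_{s+1}$ is the average of the $n^2$ measures $\nu_s^{ij}$, each of which has the same entropy $H$ as $\nu_s$. Writing $D$ for relative entropy and using Pinsker's inequality,
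\begin{equation*}
H(\nu_{s+1})-H(\nu_s)=\frac1{n^2}\sum_{i,j}D(\nu_s^{ij}\,\|\,\nu_{s+1})\geq\frac1{2n^2}\sum_{i,j}\|\nu_s^{ij}-\nu_{s+1}\|_1^2 .
\end{equation*}
The left sides sum to at most $n\log n$. The average of $\nu_1,\dots,\nu_t$ is within $2/t$ of $\bar\nu$. Hence the Cauchy--Schwarz and triangle inequalities give
\begin{equation*}
\frac{4\A(\bar\nu)}{n^2}=\frac1{n^2}\sum_{i,j}\|\bar\nu^{ij}-\bar\nu\|_1\leq\sqrt{\frac{2n\log n}t}+\frac2t,
\end{equation*}
which implies the claim.
\end{proof}

The rest of this section uses Stein's method of antisymmetric functions \cite{Stein}. The use of Stein's method for restricted permutations was proposed in \cite{DGH}.

\begin{lemma}\label{lem:parts}
For $i<j$, let $h_{ij}:S_M\to[-1,1]$ satisfy $h_{ij}(\sigma^{ij})=-h_{ij}(\sigma)$. Then for all $\nu$ and all $f:S_M\to\mathbb R$,
\begin{equation*}
\Big|\E_\nu\Big[f\sum_{i<j}h_{ij}\Big]-\frac12\E_\nu\sum_{i<j}h_{ij}(\sigma)\big(f(\sigma)-f(\sigma^{ij})\big)\Big|\leq\|f\|_\infty\,\A(\nu).
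\end{equation*}
\end{lemma}
\begin{proof}[\bf Proof:]
The difference is $\frac12\sum_{i<j}\E_\nu[h_{ij}(\sigma)(f(\sigma)+f(\sigma^{ij}))]$. Each integrand changes sign under the involution $\sigma\mapsto\sigma^{ij}$, so $\nu$ may be replaced there by $(\nu-\nu^{ij})/2$.
\end{proof}

Taking $\nu=\pi$, $h_{ij}=e_{ij}$ and $f=K$ shows that $\E_\pi T=v$. A transposition affects fewer than $2n$ of the terms of $K$, so
\begin{equation}\label{eq:trivial}
|K(\sigma)-K(\sigma^{ij})|\leq4n,\qquad|T|\leq n^3,\qquad v\leq n^3.
\end{equation}

\begin{lemma}\label{lem:stein}
If $v>0$, then for every distribution $\nu$ on $S_M$,
\begin{equation*}
\sup_r\big|\nu(K\leq r)-\Phi(r/\sqrt v)\big|\leq70\left(\frac{\E_\nu|T-v|}v+\frac{\A(\nu)}{\sqrt v}+\frac{n^4}{v^{3/2}}\right).
\end{equation*}
\end{lemma}
\begin{proof}[\bf Proof:]
Call the left side $\Delta$ and the quantity in parentheses $\eta$. Assume that $\eta\leq1$, since otherwise there is nothing to prove. Put $W=K/\sqrt v$ and $\beta=n^4v^{-3/2}$. By \eqref{eq:trivial}, a transposition changes $W$ by at most $4n/\sqrt v\leq4\beta$.

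Let $g$ satisfy $|g|\leq1$ and $|g'|\leq1$, with $g'$ locally Lipschitz. Apply Lemma \ref{lem:parts} with $h_{ij}=e_{ij}$ and $f=g(W)$, divide by $\sqrt v$, and expand $g$ to first order. The first order term is $\E_\nu[Tg'(W)]/v$. The coefficient of the remainder is at most $\frac1{2\sqrt v}\cdot\frac{n^2}2\cdot\frac{8n^2}v=2\beta$. Thus
\begin{equation}\label{eq:stein}
\big|\E_\nu[Wg(W)-g'(W)]\big|\leq\eta+2\beta\,\E_\nu\sup_{|y-W|\leq4\beta}|g''(y)|.
\end{equation}
For $g=\tanh$ this gives $\E_\nu[W\tanh W]\leq4$, and so $\E_\nu|W|\leq5$.

Now let $h$ equal $1$ on $(-\infty,r]$, equal $0$ on $[r+8\beta,\infty)$, and be linear in between. Let $g$ be the bounded solution of $g'(y)-yg(y)=h(y)-\int h\,d\Phi$. The bounds $|g|,|g'|\leq1$ hold when $h$ is replaced by the indicator of a half-line \cite[Lemma 2.3]{CGS}, and hence they hold here by averaging. Differentiating the equation gives
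\begin{equation*}
|g''(y)|\leq1+|y|+\frac1{8\beta}\one\{r\leq y\leq r+8\beta\}.
\end{equation*}
The probability that $W$ lies in a given interval of length $16\beta$ is at most $16\beta+2\Delta$. So by \eqref{eq:stein},
\begin{equation*}
\Big|\E_\nu h(W)-\int h\,d\Phi\Big|\leq\eta+2\beta\Big(10+\frac{16\beta+2\Delta}{8\beta}\Big)=\eta+24\beta+\frac\Delta2 .
\end{equation*}
Bounding the indicator of a half-line above and below by functions $h$ of this form gives $\Delta\leq\eta+32\beta+\Delta/2$. Therefore $\Delta\leq66\eta$.
\end{proof}

It remains to control $\E_\nu|T-v|$. The next two sections do this for every nearly stationary $\nu$.

\section{Uniqueness in the Continuum}\label{sec:unique}

After rescaling, a row is a triple $z=(u,a,b)\in[0,1]^3$ with $a\leq b$, where $u$ is its index and $I_z=[a,b]$ is its interval. Let $\X$ be the compact set of pairs $(z,x)$ with $x\in I_z$. Call $(z,x)$ an \emph{interior point} if $a<x<b$, and an \emph{end point} otherwise. Define
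\begin{equation*}
\Theta=\big\{((z,x),(z',x'))\in\X^2:\ x'\in I_z,\ x\in I_{z'}\big\},
\end{equation*}
and let $\mathsf s:\Theta\to\Theta$ exchange $x$ and $x'$.

\begin{defn}
A placement is a Borel probability measure $\mu$ on $\X$ under which $u$ and $x$ are each uniform on $[0,1]$. Its type is the law $\rho$ of $z$, and its interior part $\mu^\circ$ is its restriction to the interior points. It is balanced if the restriction of $\mu\otimes\mu$ to $\Theta$ is invariant under $\mathsf s$.
\end{defn}

Since the uniform law has no atoms, two independent points $(z,x)$ and $(z',x')$ drawn from a placement almost surely satisfy
\begin{equation}\label{eq:null}
x'\notin\{a,b,x\}\quad\text{and}\quad u'\neq u.
\end{equation}

This section is devoted to the following theorem. Part 2 is an analogue of the classical uniqueness of a quasi-independent contingency table with given margins. Here, however, $\rho$ is arbitrary, and the placements may have singular parts and infinite entropy.

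\begin{theorem}\label{thm:unique}
Let $\mu$ and $\mu'$ be placements of the same type $\rho$, and let $\mu$ be balanced.
\begin{enumerate}
\item If $\mu^\circ=0$, then $\mu'^\circ=0$.
\item If $\mu'$ is also balanced, then $\mu^\circ=\mu'^\circ$.
\end{enumerate}
\end{theorem}

For rational $r<s$, call the set $B=\{z:[r,s]\subseteq I_z\}\times[r,s]$ a \emph{box}. There are countably many boxes, they cover the interior points, and $B\times B\subseteq\Theta$ for each of them.

\begin{lemma}\label{lem:ac}
If $\mu$ is balanced, then $\mu^\circ$ is absolutely continuous with respect to $\rho\otimes dx$.
\end{lemma}
\begin{proof}[\bf Proof:]
Let $B=B_1\times B_2$ be a box, and let $E_1\subseteq B_1$ and $E_2\subseteq B_2$ be Borel sets. Invariance under $\mathsf s$ gives
\begin{equation*}
\mu(E_1\times E_2)\,\mu(B)=\mu(E_1\times B_2)\,\mu(B_1\times E_2).
\end{equation*}
So if $\mu(B)>0$, then on $B$ the measure $\mu(B)\mu$ is the product of a measure dominated by $\rho$ and a measure dominated by $dx$.
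\end{proof}

For $k\geq2$, let $\Theta_k$ be the set of $(z_j,x_j)_{j=1}^k\in\X^k$ with $x_{j+1}\in I_{z_j}$ for all $j$, where $x_{k+1}=x_1$. Thus $\Theta_2=\Theta$. Let $\mathsf c:\Theta_k\to\X^k$ send $(z_j,x_j)_j$ to $(z_j,x_{j+1})_j$.

\begin{lemma}\label{lem:cycle}
Let $\mu$ be balanced. Then $\mu^{\otimes k}(\mathsf cE)=\mu^{\otimes k}(E)$ for every Borel set $E\subseteq\Theta_k$. Furthermore, $\mu^{\otimes k}$-almost every element of $\Theta_k$ consists entirely of interior points.
\end{lemma}
\begin{proof}[\bf Proof:]
Split $E$ into finitely many pieces according to the $k\times k$ matrix $\one\{x_j\in I_{z_i}\}$. Up to the order of its columns, this is an interval restriction matrix, and it allows both the identity and the cyclic shift. By Lemma \ref{lem:connected}, on each piece $\mathsf c$ is a fixed composition of maps, each of which applies $\mathsf s$ to two coordinates forming a pair in $\Theta$. Each of these maps preserves measure, which proves the first claim.

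Now let $E$ be the subset of $\Theta_k$ on which the $l$th coordinate is an end point. On $\mathsf cE$, the value in one coordinate is an endpoint of the interval in a different coordinate. By \eqref{eq:null}, $\mathsf cE$ is null, and hence so is $E$.
\end{proof}

Two different permutations differ along alternating cycles. The continuum substitute is a stationary alternating path. Let $\gamma_+$ and $\gamma_-$ be nonzero finite measures on $\X$ with the same $z$-marginal and the same $x$-marginal. Given $x_j$, draw $z_j$ from the conditional law under $\gamma_+$. Given $z_j$, draw $x_{j+1}$ from the conditional law under $\gamma_-$. The common marginals define a stationary version of this process, indexed by $j\in\mathbb Z$, in which
\begin{equation*}
p_j=(z_j,x_j)\quad\text{and}\quad q_j=(z_j,x_{j+1})
\end{equation*}
have laws proportional to $\gamma_+$ and $\gamma_-$ respectively. Call it the \emph{alternating path} of $(\gamma_+,\gamma_-)$.

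\begin{lemma}\label{lem:path}
Let $\mu\neq\mu'$ be placements of the same type, with $\mu$ balanced, and let $\gamma_\pm$ be the positive and negative parts of $\mu-\mu'$. Almost surely, if some $p_j$ or $q_j$ on the alternating path is interior, then every $p_l$ is interior.
\end{lemma}
\begin{proof}[\bf Proof:]
On $\{a=b\}$ a placement is determined by its type, so $\gamma_+$ vanishes there. Hence all the intervals $I_{z_j}$ have positive length.

Suppose that the lemma fails. Then for some box $B$, with parameters $r<s$, there is positive probability that the path visits $B$ and that some $p_l$ is an end point. By Poincar\'e recurrence, a path which visits $B$ almost surely does so at arbitrarily large positive and negative times. By stationarity and countable additivity, there are therefore fixed integers $1<l<k$ such that with positive probability
\begin{equation}\label{eq:event}
x_1\in[r,s],\qquad p_l\text{ is an end point},\qquad[r,s]\subseteq I_{z_k}.
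\end{equation}
Write this event as $\{p_j\in E_j\text{ for }1\leq j\leq k\}$, where $E_j=\X$ for $j\notin\{1,l,k\}$.

The law of $(p_1,\dots,p_k)$ may be singular with respect to $\gamma_+^{\otimes k}$, so the next step replaces it by the product law. Put $G_k=E_k$ and, for $j=k-1,\dots,1$,
\begin{equation*}
G_j=\big\{(z,x)\in E_j:\ \gamma_+\{(z',x')\in G_{j+1}:x'\in I_z\}>0\big\}.
\end{equation*}
The claim is that $p_j\in G_j$ almost surely on the event \eqref{eq:event}. This is clear for $j=k$. Assume it for $j+1$, and let $\lambda$ be the $x$-marginal of the restriction of $\gamma_+$ to $G_{j+1}$. It has no atoms, because $\gamma_+\leq\mu$. The union of all $\lambda$-null intervals of positive length is contained in the union of the closures of countably many $\lambda$-null open intervals, so it is $\lambda$-null. Thus almost surely, if $p_{j+1}\in G_{j+1}$, then every interval of positive length containing $x_{j+1}$ has positive $\lambda$-measure. The interval $I_{z_j}$ is one of these, which proves the claim.

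In particular $\gamma_+(G_1)>0$. By Fubini's theorem, $\gamma_+^{\otimes k}$ gives positive measure to the set of tuples which satisfy \eqref{eq:event} and have $x_{j+1}\in I_{z_j}$ for $j<k$. So does $\mu^{\otimes k}$. These tuples also have $x_1\in I_{z_k}$, so they lie in $\Theta_k$. Each contains an end point, contradicting Lemma \ref{lem:cycle}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:unique}:]
Assume that $\mu\neq\mu'$, and define $\gamma_\pm$ as in Lemma \ref{lem:path}. If $\mu^\circ=0$ and $\mu'^\circ\neq0$, then $p_0$ is almost surely an end point, while $q_0$ is interior with positive probability. This contradicts the lemma and proves part 1.

Now let $\mu'$ be balanced. Reversing the path interchanges the roles of $\mu$ and $\mu'$, so the lemma also applies to the points $q_l$. Hence almost surely either every point of the path is interior, or none is. Comparing $p_0$ with $q_0$, and $q_0$ with $p_1$, shows that the interior parts $\gamma_+^\circ$ and $\gamma_-^\circ$ have the same $z$-marginal and the same $x$-marginal.

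Suppose that $\mu^\circ\neq\mu'^\circ$, and from now on use the alternating path of $(\gamma_+^\circ,\gamma_-^\circ)$. By Lemma \ref{lem:ac}, $\mu^\circ$ and $\mu'^\circ$ have densities $m$ and $m'$ with respect to $\rho\otimes dx$, which can be taken to vanish off the interior points. The measures $\gamma_\pm^\circ$ have densities $(m-m')_\pm$. So $(x_j)$ is a stationary Markov chain which has $k$-step transition densities $r_k(x,y)$ with respect to its stationary law $\lambda$. Put
\begin{equation*}
R(x)=\Big\{y:\sum_{k\geq1}r_k(x,y)>0\Big\}.
\end{equation*}
Almost surely $x_j\in R(x_0)$ for all $j\geq1$. Conditioning on $(x_0,x_1)$ shows that $R(x_1)\subseteq R(x_0)$ up to a $\lambda$-null set. The measures of these two sets have the same expectation, so in fact all the sets $R(x_j)$ almost surely agree up to null sets. Now $x_1\in R(x_0)$, and the conditional law of $x_1$ given $(x_0,x_2)$ is absolutely continuous with respect to $\lambda$. Therefore $x_1\in R(x_2)$ almost surely, and so for some $k\geq2$,
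\begin{equation*}
\iint r_1(x,y)\,r_{k-1}(y,x)\,d\lambda(x)\,d\lambda(y)>0 .
\end{equation*}
Writing out the transition densities, this implies that the set
\begin{equation*}
E=\big\{(z_j,x_j)_{j=1}^k:\ m>m'\text{ at each }(z_j,x_j),\ m<m'\text{ at each }(z_j,x_{j+1})\big\},
\end{equation*}
with $x_{k+1}=x_1$, has positive $(\rho\otimes dx)^{\otimes k}$-measure. It is a subset of $\Theta_k$, and the elements of $E$ and of $\mathsf cE$ consist of interior points. By Lemma \ref{lem:cycle},
\begin{equation*}
\mu^{\otimes k}(E)>\mu'^{\otimes k}(E)=\mu'^{\otimes k}(\mathsf cE)\geq\mu^{\otimes k}(\mathsf cE)=\mu^{\otimes k}(E),
\end{equation*}
which is a contradiction.
\end{proof}

\section{Upper Bound for the Walk}\label{sec:walk}

The first task is to identify the limit of $T$. For $p=(z,x)$ and $p'=(z',x')$ in $\X$, put
\begin{equation*}
e(p,p')=\sgn\big((u-u')(x-x')\big)\one_\Theta(p,p'),\qquad Q(\mu)=\int\Big(\int e(p,p')\,d\mu(p')\Big)^2d\mu(p).
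\end{equation*}

\begin{lemma}\label{lem:Q}
For balanced $\mu$, the number $Q(\mu)$ depends only on $\mu^\circ$, and it is positive if $\mu^\circ\neq0$.
\end{lemma}
\begin{proof}[\bf Proof:]
The first claim follows from Lemma \ref{lem:cycle} with $k=2$. If $\mu^\circ\neq0$, then some box has positive measure, so $\mu^{\otimes2}(\Theta)>0$. The function $e$ is symmetric and changes sign under $\mathsf s$. Hence, using \eqref{eq:null},
\begin{equation*}
4\int e(p,p')\,ux\,d\mu^{\otimes2}=\int e(p,p')(u-u')(x-x')\,d\mu^{\otimes2}=\int_\Theta|u-u'|\,|x-x'|\,d\mu^{\otimes2}>0 .
\end{equation*}
The left side would vanish if $Q(\mu)=0$.
\end{proof}

For $\sigma\in S_M$, let $\mu_\sigma$ be the uniform measure on the $n$ points
\begin{equation*}
p_i(\sigma)=\big((i/n,a_i/n,b_i/n),\ \sigma(i)/n\big)\in\X .
\end{equation*}
In what follows, $M_n$ is any sequence of interval restriction matrices whose sizes $n$ tend to infinity, possibly along a subsequence. For $\sigma_n\in S_{M_n}$, the measures $\mu_{\sigma_n}$ have weak subsequential limits, and each limit is a placement.

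\begin{lemma}\label{lem:limit}
Let $\nu_n$ be distributions on $S_{M_n}$ with $\A(\nu_n)=o(n^2)$. There are sets $G_n\subseteq S_{M_n}$ with $\nu_n(G_n)\to1$ such that the following holds. If $\sigma_n\in G_n$ and $\mu_{\sigma_n}\to\mu$ along a subsequence, then $\mu$ is balanced and $T(\sigma_n)/n^3\to Q(\mu)$ along that subsequence.
\end{lemma}
\begin{proof}[\bf Proof:]
Let $\varphi$ be continuous on $\X^2$ with $|\varphi|\leq1/4$. Put
\begin{equation*}
\varphi_{ij}(\sigma)=\varphi(p_i(\sigma),p_j(\sigma))+\varphi(p_j(\sigma),p_i(\sigma)),\qquad h_{ij}(\sigma)=\varphi_{ij}(\sigma)-\varphi_{ij}(\sigma^{ij}),
\end{equation*}
and $D_\varphi=\sum_{i<j}h_{ij}$. Then
\begin{equation}\label{eq:D}
\frac{D_\varphi(\sigma)}{n^2}=\int_\Theta(\varphi-\varphi\circ\mathsf s)\,d\mu_\sigma^{\otimes2}.
\end{equation}
A transposition changes $D_\varphi$ by at most $4n$. So Lemma \ref{lem:parts} with $f=D_\varphi$ gives $\E_{\nu_n}D_\varphi^2\leq n^3+n^2\A(\nu_n)=o(n^4)$. By a diagonal argument, there are sets $G_n$ with $\nu_n(G_n)\to1$ such that $\max_{G_n}|D_\varphi|=o(n^2)$ for each $\varphi$ in a countable dense family. By \eqref{eq:null}, the integrand in \eqref{eq:D}, extended by zero, is continuous $\mu^{\otimes2}$-almost everywhere. Passing to the limit shows that $\mu$ is balanced.

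Expanding \eqref{eq:T} gives
\begin{equation}\label{eq:Ttriple}
T(\sigma)=\frac12\sum_{i,j,k\text{ distinct}}e_{ij}(\sigma)\big(e_{ik}(\sigma)-e_{ik}(\sigma^{ij})\big)+O(n^2),
\end{equation}
with an absolute implied constant. Again by \eqref{eq:null}, it follows that $T(\sigma_n)/n^3$ converges to
\begin{equation*}
\frac12\int_{\Theta\times\X}e(p,p')\big(e(p,p'')-e((z,x'),p'')\big)\,d\mu^{\otimes3}(p,p',p'').
\end{equation*}
Applying $\mathsf s$ to $(p,p')$ shows that the second term contributes the same amount as the first. The total is $Q(\mu)$.
\end{proof}

\begin{prop}\label{prop:T}
For every $\epsilon>0$ there is $\delta>0$ such that, for every interval restriction matrix of size $n\geq1/\delta$ and every $\nu$ with $\A(\nu)\leq\delta n^2$,
\begin{equation*}
\E_\nu|T-v|\leq\epsilon n^3 .
\end{equation*}
\end{prop}
\begin{proof}[\bf Proof:]
Otherwise there are $M_n$ and $\nu_n$ with $\A(\nu_n)=o(n^2)$ and $\E_{\nu_n}|T-v|>\epsilon n^3$. Draw $\sigma$ from $\nu_n$ and, independently, $\sigma'$ from $\pi$. Since $\E T(\sigma')=v$ and $|T|\leq n^3$, the inequality
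\begin{equation*}
|T(\sigma)-T(\sigma')|\geq\epsilon n^3/2
\end{equation*}
holds with probability at least $\epsilon/4$. For large $n$, it therefore holds for some $\sigma_n$ and $\sigma_n'$ in the sets which Lemma \ref{lem:limit} provides for $\nu_n$ and $\pi$ respectively. Along a subsequence, $\mu_{\sigma_n}$ and $\mu_{\sigma_n'}$ converge to balanced placements $\mu$ and $\mu'$ of the same type, with $Q(\mu)\neq Q(\mu')$. This contradicts part 2 of Theorem \ref{thm:unique} and Lemma \ref{lem:Q}.
\end{proof}

\begin{proof}[\bf Proof of part 3 of Theorem \ref{thm:normal}:]
If it fails, there are $M_n$ with $v=o(n^3)$, and $\tau_n\in S_{M_n}$ with at least $\theta n^2$ comparable pairs. Apply Proposition \ref{prop:T} and Lemma \ref{lem:limit} to $\pi$, and choose $\sigma_n\in G_n$ with $T(\sigma_n)=o(n^3)$. Along a subsequence, $\mu_{\sigma_n}\to\mu$ and $\mu_{\tau_n}\to\tilde\mu$, and these placements have the same type. The placement $\mu$ is balanced with $Q(\mu)=0$, so $\mu^\circ=0$ by Lemma \ref{lem:Q}. Since $\Theta$ is closed, $\tilde\mu^{\otimes2}(\Theta)\geq\theta$.

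Draw a pair from $\tilde\mu^{\otimes2}$, apply $\mathsf s$ if the pair lies in $\Theta$, and let $\mu'$ be the law of the first point of the result. The operation leaves $z$ unchanged. It also preserves exchangeability and the unordered pair $\{x,x'\}$, so $x$ is still uniform. Thus $\mu'$ is a placement of the same type as $\mu$. By \eqref{eq:null}, the first point is almost surely interior whenever $\mathsf s$ was applied. So $\mu'^\circ\neq0$, contradicting part 1 of Theorem \ref{thm:unique}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:walk}:]
Fix an integer $k\geq4/\epsilon$, and put $\epsilon_1=\epsilon/(4k)$. By the result just proved, $v\geq c(\theta)n^3$ for large $n$. Let $t_0=\lceil C_0n^2\log n\rceil$, and let $\bar\nu$ be the average of the laws of $X_0,\dots,X_{t_0-1}$ from an arbitrary starting point in $S_M$. By Lemma \ref{lem:entropy},
\begin{equation*}
\A(\bar\nu)\leq n^{3/2}/\sqrt{C_0}.
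\end{equation*}
Consider the three terms in Lemma \ref{lem:stein}. The second is at most $(c(\theta)C_0)^{-1/2}$. The third is at most $c(\theta)^{-3/2}n^{-1/2}$. By Proposition \ref{prop:T}, the first tends to zero as $n\to\infty$, uniformly in the matrix and the starting point. So there are $C_0$ and $n_1$, depending only on $\theta$ and $\epsilon$, such that for $n\geq n_1$,
\begin{equation}\label{eq:block}
\sup_r|\bar\nu(K\leq r)-\Phi(r/\sqrt v)|\leq\epsilon_1 .
\end{equation}
The same bound holds with $\pi$ in place of $\bar\nu$.

Fix $r$. Cut a run of length $t\geq t_0$ into $L=\lfloor t/t_0\rfloor$ blocks of length $t_0$ and a remainder. Let $Y_l$ be the fraction of times in the $l$th block at which $K\leq r$. By \eqref{eq:block} and the Markov property, the conditional mean of $Y_l$, given the walk up to the start of that block, is within $\epsilon_1$ of $\Phi(r/\sqrt v)$. The deviations of the $Y_l$ from their conditional means are martingale differences bounded by $1$. Hence
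\begin{equation*}
\E\big|\widehat F_t(r)-\Phi(r/\sqrt v)\big|\leq\epsilon_1+L^{-1/2}+L^{-1}.
\end{equation*}
Apply this at the $k-1$ points where $\Phi(r/\sqrt v)$ is a multiple of $1/k$. By monotonicity of distribution functions,
\begin{equation*}
\E\sup_r\big|\widehat F_t(r)-F(r)\big|\leq\frac1k+(k-1)\big(\epsilon_1+2L^{-1/2}\big)+\epsilon_1\leq\frac\epsilon2+\frac{2k}{\sqrt L}.
\end{equation*}
This is at most $\epsilon$ once $L\geq(4k/\epsilon)^2$, which proves the theorem for $n\geq n_1$.

There are only finitely many matrices with $n<n_1$, and each gives an irreducible chain by Lemma \ref{lem:connected}. By the ergodic theorem, they are covered by enlarging $C(\theta,\epsilon)$.
\end{proof}

\section{Negative Correlation and Concentration}\label{sec:neg}

The argument above uses compactness, so it gives no rate. Under $\pi$, a rate comes from an exact identity. This identity is a counterpart for permanents of the hazard rate equation which Efron and Petrosian found for their maximum likelihood estimate \cite[Equation (4.8)]{EP}.

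For a list $\F$ and a label $i$ in it, write $\F-i$ for the list with $i$ removed. Write $Z^y$ for the number of assignments after the value $y$ is deleted from the ground set and from every interval. Deleting a value takes intervals to intervals, and initial intervals to initial intervals.

\begin{lemma}\label{lem:identity}
Let $\F$ be a list of $n-1$ nonempty intervals $[a_i,b_i]$ in $[1,n]$. Let $1\leq y\leq n$, and put $k=y-1-\#\{i:b_i<y\}$. Then
\begin{equation*}
Z(\F,[1,y-1])=k\,Z(\F,\{y\})+\sum_{i:\ a_i\leq y\leq b_i}Z^y(\F-i,[1,a_i-1]).
\end{equation*}
\end{lemma}
\begin{proof}[\bf Proof:]
Call the extra label $*$. In an assignment counted on the left, $*$ has a value $x<y$, and the value $y$ belongs to some $i\in\F$. The assignments with $x<a_i$ are counted by the sum on the right.

If instead $x\geq a_i$, exchange the values of $*$ and $i$. This is a bijection onto the pairs consisting of an assignment in which $*$ has the value $y$, together with a label $i$ whose value is below $y$ and which has $b_i\geq y$. In any such assignment, exactly $y-1$ labels of $\F$ have values below $y$, and these include every label with $b_i<y$. So there are exactly $k$ choices for $i$.
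\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:perm}:]
Use induction on $n\geq2$. The left side vanishes if $s=0$ or if $\G$ contains an empty interval, so exclude these cases. Let $\F=(\G,[1,s])$ and $\F'=(\G,[1,s'])$. Put
\begin{equation*}
U(y)=Z(\F,[1,y]),\qquad u(y)=Z(\F,\{y\})=U(y)-U(y-1),
\end{equation*}
and define $U'$ and $u'$ from $\F'$ in the same way. It suffices to show that for every $y\geq1$,
\begin{equation}\label{eq:step}
U(y-1)\,u'(y)\leq u(y)\,U'(y-1).
\end{equation}
Indeed, \eqref{eq:step} is equivalent to $U(y-1)U'(y)\leq U(y)U'(y-1)$. The functions $U\leq U'$ are nondecreasing, so $U/U'$ is then nondecreasing on the range where $U$ is positive. This is the theorem when $U(y)>0$, and the theorem is trivial when $U(y)=0$.

Fix $y$, and let $J$ be the set of labels in $\G$ whose intervals contain $y$. For $i\in J$, let
\begin{equation*}
A_i=Z^y(\F-i,[1,a_i-1]),\qquad A_i'=Z^y(\F'-i,[1,a_i-1]).
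\end{equation*}
An initial interval contributes nothing to the sum in Lemma \ref{lem:identity}. Therefore
\begin{equation}\label{eq:two}
U(y-1)=k\,u(y)+\sum_{i\in J}A_i,\qquad U'(y-1)=k'u'(y)+\sum_{i\in J}A_i',
\end{equation}
and $k\leq k'$ because $s\leq s'$.

For $i\in J$, splitting $[1,b_i]$ into $[1,a_i-1]$ and $[a_i,b_i]$ gives
\begin{equation*}
Z^y(\F-i,[1,b_i])=A_i+u(y),\qquad Z^y(\F'-i,[1,b_i])=A_i'+u'(y).
\end{equation*}
Apply the induction hypothesis to $\G-i$, on the $n-1$ values other than $y$, with the two pairs of initial intervals $[1,s]\subseteq[1,s']$ and $[1,a_i-1]\subseteq[1,b_i]$. It gives
\begin{equation*}
A_i\big(A_i'+u'(y)\big)\leq\big(A_i+u(y)\big)A_i',\qquad\text{that is,}\qquad A_i\,u'(y)\leq u(y)\,A_i' .
\end{equation*}
Summing over $i\in J$ and using \eqref{eq:two} proves \eqref{eq:step}. When $n=2$ the set $J$ is empty, so the same argument gives the base case.
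\end{proof}

The next lemma plays the role which the stochastic covering property plays in the work of Pemantle and Peres \cite{PP}, and the martingale argument after it follows theirs.

\begin{lemma}\label{lem:coupling}
Let $\F$ be a list of $n-1$ intervals in $[1,n]$. Let $c$ and $c'$ be two further labels with initial intervals, such that $(\F,c)$ and $(\F,c')$ both have assignments. Uniform assignments of these two lists can be coupled so that
\begin{equation*}
|R_y\setminus R_y'|\leq1\qquad\text{for all }0\leq y\leq n,
\end{equation*}
where $R_y$ and $R_y'$ are the sets of labels with values greater than $y$.
\end{lemma}
\begin{proof}[\bf Proof:]
Use induction on $n$, the case $n=1$ being trivial. Since $|R_y|=|R_y'|$, the statement is symmetric. So assume that the intervals of $c$ and $c'$ are $[1,w]$ and $[1,w']$ with $w\leq w'$. Let $P(i)$ and $P'(i)$ be the probabilities that label $i$ receives the value $1$ in the two assignments. For $i\in\F$, both vanish unless the interval of $i$ has the form $[1,b]$ with $b\geq1$. In that case, Theorem \ref{thm:perm} gives
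\begin{equation*}
P(i)=\frac{Z_{\F-i}(1,w)}{Z_{\F-i}(b,w)}\leq\frac{Z_{\F-i}(1,w')}{Z_{\F-i}(b,w')}=P'(i).
\end{equation*}
So the value $1$ can be assigned in such a way that whenever the first assignment gives it to some $i\in\F$, the second does too. After the value $1$ is deleted, there are three possibilities.
\begin{enumerate}
\item Both chose $i\in\F$. The remaining lists are $(\F-i,c)$ and $(\F-i,c')$.
\item They chose $c$ and $c'$. Both remaining lists are $\F$.
\item The first chose $c$ and the second chose $i\in\F$. The remaining lists are $(\F-i,i)$ and $(\F-i,c')$, and the interval of $i$ is initial.
\end{enumerate}
In the second case, complete the two assignments identically. In the other two, apply the induction hypothesis. The required inequality for $y=0$ is clear.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:conc}:]
Reveal $\sigma^{-1}(1),\dots,\sigma^{-1}(n)$ in order, and consider the Doob martingale of $f$. Fix the first $y-1$ of these rows, and let $c\neq c'$ be two possible values of $\sigma^{-1}(y)$. The intervals of both contain $y$, so their intersections with $[y+1,n]$ are initial intervals of $[y+1,n]$. The two choices leave lists of the form $(\F,c')$ and $(\F,c)$. By Lemma \ref{lem:coupling}, the two conditional laws of $\sigma$ can be coupled so that the permutations are always at distance at most $1$ in the metric $d$.

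Given the past, each of the $n$ martingale increments therefore lies in an interval of length $1$. The Azuma--Hoeffding inequality completes the proof.
\end{proof}

\begin{rmk}
The theorem fails once the sets $S(i)$ may be unions of two intervals. Let $n=2m$. For $1\leq i\leq m$, give row $i$ the set $\{i,m+i\}$ and give row $m+i$ the set $\{i+1,m+i\}$, where $i+1$ is read as $1$ when $i=m$. There are two allowed permutations, and $\#\{i\leq m:\sigma(i)\leq m\}$ equals $0$ for one and $m$ for the other.
\end{rmk}

\section{Normal Approximation}\label{sec:normal}

\begin{lemma}\label{lem:lip}
There is an absolute constant $C$ such that $|T(\sigma)-T(\tau)|\leq Cn^2d(\sigma,\tau)$ for all $\sigma,\tau\in S_M$.
\end{lemma}
\begin{proof}[\bf Proof:]
First consider a function $\phi(i,x)$ of a row and a value, with $|\phi|\leq2$. Suppose that there is a set $Y$ of at most $8$ values such that $\phi(i,y)=\phi(i,y+1)$ for all $i$ and all $y\notin Y$. Then
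\begin{equation*}
\phi(i,x)=\phi(i,n)+\sum_{y\in Y}c_{i,y}\one\{x\leq y\},\qquad|c_{i,y}|\leq4 .
\end{equation*}
For each $y$, the indicators $\one\{\sigma(i)\leq y\}$ and $\one\{\tau(i)\leq y\}$ differ for at most $2d(\sigma,\tau)$ rows. Hence
\begin{equation}\label{eq:onevar}
\Big|\sum_i\phi(i,\sigma(i))-\sum_i\phi(i,\tau(i))\Big|\leq64\,d(\sigma,\tau).
\end{equation}

Now put $e(i,x;j,y)=\sgn((i-j)(x-y))\one\{x\in S(j),\,y\in S(i)\}$, and
\begin{equation*}
\kappa(i,x;j,y;k,w)=e(i,x;j,y)\big(e(i,x;k,w)-e(i,y;k,w)\big).
\end{equation*}
By \eqref{eq:Ttriple},
\begin{equation*}
T(\sigma)=\frac12\sum_{i,j,k}\kappa(i,\sigma(i);j,\sigma(j);k,\sigma(k))+O(n^2).
\end{equation*}
If two of the three arguments of $\kappa$ are fixed, then as a function of the third it has the form considered above. Indeed, as a function of $(i,x)$ it jumps only next to $y$, next to $w$, and at the ends of $S(j)$ and $S(k)$. As a function of $(j,y)$ it jumps only next to $x$, next to $w$, and at the ends of $S(i)$ and $S(k)$. As a function of $(k,w)$ it jumps only next to $x$, next to $y$, and at the ends of $S(i)$. In each case these places do not depend on the row being varied.

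Replace $\sigma$ by $\tau$ in one argument at a time. By \eqref{eq:onevar}, the triple sum changes by at most $192n^2d(\sigma,\tau)$. The $O(n^2)$ term is absorbed, because $d(\sigma,\tau)\geq1$ when $\sigma\neq\tau$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:normal}:]
Part 3 was proved in Section \ref{sec:walk}, and the identity $\E_\pi T=v$ in Section \ref{sec:stein}. The tail bound in part 2 follows from Lemma \ref{lem:lip} and Theorem \ref{thm:conc}. Integrating it, and using $v\leq n^3$, gives
\begin{equation*}
\frac{\E_\pi|T-v|}v\leq\frac{Cn^{5/2}}v\leq\frac{Cn^4}{v^{3/2}} .
\end{equation*}
Since $\A(\pi)=0$, part 1 now follows from Lemma \ref{lem:stein}.
\end{proof}

\section{Open Questions}\label{sec:open}

Theorem \ref{thm:walk} and Example \ref{ex:lower} leave a gap of about $\sqrt n$. The upper bound uses only the total entropy available to the walk, and it may be wasteful.

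\begin{quest}
Do $n^{3/2+o(1)}$ steps suffice in Theorem \ref{thm:walk}? Does the law of $K(X_t)$ converge on the same time scale at a fixed time $t$, without averaging along the run?
\end{quest}

The constants $C(\theta,\epsilon)$ and $c(\theta)$ come from a compactness argument and are not explicit. The other constants in this paper could be written down.

\begin{quest}
What is the best dependence of $\delta$ on $\epsilon$ in Proposition \ref{prop:T}?
\end{quest}

The proofs make essential use of the fact that each term of $K$ is reversed by a transposition. Theorem \ref{thm:conc} applies to many statistics without this property, but it gives no limit law for them.

\begin{quest}
Is Spearman's statistic asymptotically normal under arbitrary interval restrictions, whenever its variance is of order $n^5$?
\end{quest}

Finally, Example \ref{ex:trap} rules out a total variation version of Theorem \ref{thm:walk} for general intervals, but that example is not monotone.

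\begin{quest}
Is the total variation mixing time $O(n^2\log n)$ for every monotone restriction matrix?
\end{quest}

\end{document}
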